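\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{Conjecture}{Conjecture}

\newcommand\PP{{\mathbb P}}
\newcommand\CC{{\mathbb C}}
\newcommand\cO{{\mathcal O}}
\newcommand\cI{{\mathcal I}}
\newcommand\cR{{\mathcal R}}
\newcommand\fm{{\mathfrak m}}
\newcommand\eps{\varepsilon}
\newcommand\red{{\rm red}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}

\begin{document}
\pagestyle{plain}

\title{The largest families of space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_{d,g}$ be the Hilbert scheme of locally Cohen--Macaulay curves of
degree $d$ and arithmetic genus $g$ in complex projective $3$-space.
We compute its dimension and find all its components of that dimension.
Outside a few classical cases, their general members consist of a
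multiple line together with a (possibly empty) plane curve.

In particular, for $d\geq5$ the component of extremal curves fails to be
largest exactly when $g<\binom{d-2}{2}-5d+14$, and for fixed $g$ the
dimension of $H_{d,g}$ is asymptotic to $\frac{8\sqrt{10}}{125}d^{5/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Statements of results}

A {\bf curve} is a closed subscheme of $\PP^3_\CC$ of pure dimension one
with no embedded points. The curves of degree $d$ and arithmetic genus $g$
form an open subscheme $H_{d,g}$ of the Hilbert scheme. Plane curves aside,
it is nonempty exactly when $d\geq2$ and
$$ a:=\binom{d-2}{2}-g $$
is nonnegative. Its components have been listed for $d\leq4$ \cite{No,NS}
and for $g\geq\binom{d-3}{2}-1$ (see \cite{Sa} and the survey \cite{Ha}).
Martin-Deschamps and Perrin \cite{MP} found one component in general,
that of the {\em extremal} curves, whose cohomology is as large as possible.

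To our knowledge even the dimension of $H_{d,g}$ has been unknown in general.
The difficulty is the profusion of nonreduced curves. (For the Chow variety,
which remembers only their multiplicities, the dimension was found by Eisenbud
and Harris \cite{EH}; it is quadratic in $d$.) We determine $\dim H_{d,g}$
without listing the components. Throughout we assume
$$ d\geq3,\qquad a\geq2; $$
the pairs this omits all lie in the ranges already classified.

For each $r\geq1$ put
\begin{align*}
 u=u_r&:=d-\binom{r+1}{2},\\
 N_r&:=\frac{(r-1)(r-2)(2r+3)}{6}+(r-1)u+\binom u2-g,\\
 \Phi_r&:=(r+1)N_r-r(u-2)+\binom{u+1}{2}+4,
\end{align*}
and define a correction term
$$ \eps_r:=\begin{cases}
 -1&\text{if }u=1,\\
 \max(0,r-6)&\text{if }u=2,\\
 \max(0,r-15)&\text{if }u=3,\\
 0&\text{if }u\geq4.\end{cases} $$

\begin{Theorem}\label{thm:dim}
We have
$$ \dim H_{d,g}=\max\big\{\Phi_r+\eps_r\ :\ r\geq1,\ u_r\geq1\big\}. $$
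The components of this dimension are the closures of those families in
theorem \ref{thm:fam} that attain it.
\end{Theorem}

The first term, $\Phi_1=\binom{d+1}{2}+3+2a$, is the dimension of the
extremal component \cite{MP}. The later terms soon overtake it.

\begin{Corollary}
\begin{enumerate}
\item For $d\geq5$, the extremal component has dimension $\dim H_{d,g}$
 if and only if $a\leq5d-14$.
\item For fixed $g$, $\dim H_{d,g}=\frac{8\sqrt{10}}{125}\,d^{5/2}+O(d^2)$.
\item For fixed $d$ and $g\ll0$, $\dim H_{d,g}$ is $(R+1)|g|$ plus a constant,
 where $R$ is the largest integer with $\binom{R+1}{2}<d$.
\end{enumerate}
\end{Corollary}

\begin{proof}
From the definitions, $N_{r-1}-N_r=(r-1)u_r+\binom r2$ and
$$ \Phi_r-\Phi_{r-1}=N_r-(r^2+1)u_r-\tfrac12r(r^2-2r+3)+2. $$
Since $N_2=a$, we get $\Phi_2-\Phi_1=a-5d+14$. Suppose this is $\leq0$ and
$r\geq3$. Then $N_r\leq N_3=a-2d+9\leq3d-5$. Substituting
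$d=u_r+\binom{r+1}2$ and using $u_r\geq1$ gives
$$ \Phi_r-\Phi_{r-1}\leq-\tfrac12(r^3-3r^2+2)<-\max(0,\eps_r), $$
which proves (1). For (2), write $\binom{r+1}2=td$. Then
$\Phi_r=\frac12\sqrt{2t}\,(1-t)^2d^{5/2}+O(d^2)$, and the coefficient is
largest at $t=1/5$. Part (3) is immediate.
\end{proof}

Here are the families. Let $L$ be a line. Let $P$ be a reduced curve, possibly
empty, that lies in a plane through $L$ and does not contain $L$. Let $B$ be the
curve with ideal sheaf $I_L^r\cap I_P$. We consider the curves $C\supset B$ in
$H_{d,g}$ for which $I_B/I_C$ is a vector bundle on $L$, with $L$ and $P$
allowed to vary. Write $A_r$ for the family in which this bundle has rank one
(so $\deg P=u-1$), and $A'_r$ for the family in which $P$ is empty (so the
rank is $u$).

\begin{Theorem}\label{thm:fam}
\begin{enumerate}
\item If $u\geq1$ and $N_r\geq u-1$, then $A_r$ is nonempty and irreducible.
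 Its dimension is $\Phi_r$ if $u\geq2$, and $\Phi_r-1$ if $u=1$.
\item If $u\in\{2,3\}$, $u\leq r$ and $N_r\geq\binom u2$, then $A'_r$ is
 nonempty and irreducible, of dimension
 $$ \Psi_r:=(r+1)\Big(N_r-\binom u2\Big)+u(r+1-u)+4. $$
 This equals $\Phi_r+r-6$ if $u=2$, and $\Phi_r+r-15$ if $u=3$.
\end{enumerate}
\end{Theorem}

The curves in $A_1$ are extremal. For $d=4$, $A_2$ is the family of thick
$4$-lines of Nollet and Schlesinger \cite{NS}, who build on the theory of
multiple structures in \cite{BF}. The idea of getting large families by trapping
an ideal between two others goes back to Iarrobino \cite{Ia}.

The real work is in the upper bound. Define the {\bf thickness} of $C$ to be the
largest $r$ such that, at the generic point of some component, $I_C$ lies in the
$r$th power of the maximal ideal.

\begin{Theorem}\label{thm:bound}
Let $F\subseteq H_{d,g}$ be an irreducible subvariety whose general member has
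thickness $r$, and suppose $\dim F>\binom{d+1}{2}+6$. Then $u_r\geq1$ and
$$ \dim F\leq\Phi_r+\eps_r. $$
If equality holds, the general member of $F$ belongs to one of the families
$A_r$, $A'_r$ of theorem \ref{thm:fam}.
\end{Theorem}

To prove this we rescale one general coordinate, which flattens $C$ onto a plane.
The limit is described by a chain of ideals on $\PP^2$, and we rebuild $C$ from
that chain one link at a time. Each step is a linear problem. Because $C$ has no
embedded points, only the first $r$ steps contribute parameters, and the
resulting count turns out to be exact on the largest strata.

Theorem \ref{thm:bound} is proved in subsection \ref{ssec:compare}, and theorems
\ref{thm:fam} and \ref{thm:dim} follow in subsection \ref{ssec:fam}. The last
section has two conjectures.

\section{A Gr\"obner degeneration by projection}

Let $C$ be a curve missing the point $o=(1:0:0:0)$, let $x$ be the first
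coordinate, and let $\pi:\PP^3\setminus\{o\}\to\PP^2$ be the projection. Then
$\cI:=\pi_*I_C$ is an ideal in
$$ \cR:=\pi_*\cO=\bigoplus_{j\geq0}\cO_{\PP^2}(-j)\,x^j. $$
Let $\cR_i$ be the sum of the terms with $j\leq i$, and put
$$ \cI_i:=\cI\cap\cR_i,\qquad M_i:=\cR_i/\cI_i\ \subseteq\ \pi_*\cO_C. $$
Call a sheaf supported in dimension $\leq1$ {\bf pure} if it has no nonzero
subsheaf of finite length. Each $M_i$ is pure, because $\pi_*\cO_C$ is.

Taking the coefficient of $x^i$ identifies $\cI_i/\cI_{i-1}$ with $J_i(-i)$, for
a chain of nonzero ideals $J_0\subseteq J_1\subseteq\cdots$ on $\PP^2$ that
eventually reaches $\cO$. These are the sheaf versions of Green's {\em partial
elimination ideals} \cite{Gr}, and $\bigoplus J_i(-i)x^i$ defines the flat limit
of $C$ under rescaling $x$. (This limit is also used in \cite{HLS}, for curves of
thickness one.) Write
$$ J_i=I_{Z_i}(-Y_i),\qquad d_i:=\deg Y_i,\qquad \ell_i:=\text{length of }Z_i, $$
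with $Y_i$ an effective divisor and $Z_i$ finite. The $Y_i$ decrease, and each
$Z_i$ is supported on $Y_0$. As $M_0$ is pure, $Z_0$ is empty.

For general $o$, the map $\pi$ sends the components of $C_\red$ birationally onto
distinct plane curves. Given such a component $\Gamma$, we use the following
notation. Let $V$ be the local ring of $\PP^2$ at the generic point of
$\pi(\Gamma)$, and $v$ a uniformizer. The stalk of $\cR$ there is $V[x]$. The
stalk $I$ of $\cI$ is primary to the ideal $\fm=(v,\xi)$ of $\Gamma$, where
$\xi\in x+V$. Let $\lambda_i$ be the multiplicity of $\pi(\Gamma)$ in $Y_i$, and
let $\rho$ be the largest integer with $I\subseteq\fm^\rho$.

The next lemma is a version of the standard basis in generic coordinates, as in
Brian\c con \cite{Br}. It holds over any algebraically closed field of
characteristic zero.

\begin{Lemma}\label{lem:generic}
For general $o$, the following hold for every $\Gamma$.
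\begin{enumerate}
\item $\lambda_0>\lambda_1>\cdots>\lambda_\rho=0$, and $\fm^{\lambda_0}\subseteq I$.
\item For $0\leq i\leq\rho$, there is an element
 $$ f_i=v^{\lambda_i}x^i+(\text{lower powers of }x)\ \in\ I\cap\fm^{i+\lambda_i}. $$
\item Every element of $I\cap(v^{\lambda_1}x+V)$ has the form
 $v^{\lambda_1}(x-c)$, with $c\in V$ and $x-c\in\fm$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K$ be the function field of $\Gamma$, and let $I^*\subset K[\xi,v]$ be the
ideal of lowest-order forms of $I$ in the associated graded ring of
$\cO_{\PP^3,\Gamma}$. This ideal doesn't depend on $o$, though the line
$Kv\subset\fm/\fm^2$ does.

A $k$-dimensional space of binary forms has vanishing orders $0,1,\ldots,k-1$ at
every point outside the zeros of its Wronskian. Apply this to the finitely many
degrees in which $I^*$ is not everything. We find that, unless $Kv$ is one of
finitely many bad lines, the initial monomials of $I^*$ for $\xi>v$ form an
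initial segment $\xi^e,\xi^{e-1}v,\ldots$ in each degree $e$. A line in
$\fm/\fm^2$ assigns to a general point of $\Gamma$ a plane through the tangent
line there, and it equals $Kv$ only if $o$ lies on all these planes. So a general
$o$ avoids the bad lines.

The initial ideal is then generated by monomials $\xi^iv^{\mu_i}$ with
$\mu_0>\cdots>\mu_\rho=0$. Call $\xi^jv^b$ standard if $j<\rho$ and $b<\mu_j$.
For every $e$, the standard monomials of degree $\geq e$ generate
$(\fm^e+I)/I$ over $V$. Since $j+\mu_j$ weakly decreases for $j\leq\rho$, a
standard monomial of degree $\geq i+\mu_i$ has $j<i$. Taking $i=0$ gives
$\fm^{\mu_0}\subseteq I$. In general, rewriting $\xi^iv^{\mu_i}$ in terms of
standard monomials gives an element of $I\cap\fm^{i+\mu_i}$ with leading term
$v^{\mu_i}x^i$. Hence $\lambda_i\leq\mu_i$. Both sequences sum to the colength of
$I$, so they agree. This proves (1) and (2).

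An element as in (3) differs from $f_1$ by an element of $v^{\lambda_0}V$, so it
lies in $\fm^{1+\lambda_1}$. Subtracting $v^{\lambda_1}\xi$ leaves an element of
$\fm^{1+\lambda_1}\cap V=v^{1+\lambda_1}V$.
\end{proof}

From now on $o$ is general. Then the thickness $r$ of $C$ is the least index with
$Y_r=0$. The divisors
$$ T_i:=Y_{i-1}-Y_i\qquad(1\leq i\leq r) $$
are nonzero. The components of $T_i$ are the $\pi(\Gamma)$ with $\rho\geq i$; in
particular $T_1$ has the same support as $Y_0$. Set $t_j:=d_j-(r-j)$ for
$0\leq j\leq r$. Then
$$ t_0\geq t_1\geq\cdots\geq t_r=0,\qquad \sum_jt_j=u,\qquad
 m_i:=\deg T_i=1+t_{i-1}-t_i. $$
So $t$ is a partition of $u=u_r\geq0$. It determines the total length
$n:=\sum_i\ell_i$ by
\begin{equation}\label{eq:n}
 n=N_r-e_2,\qquad\text{where } e_2:=\sum_{i<j}t_it_j.
\end{equation}
Indeed, filtering $\pi_*\cO_C$ by the $M_j$ gives
$$ 1-g=n+\sum_{j<r}\ \sum_{0\leq b<d_j}(1-j-b)
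 =n+\chi_r-(r-1)u-\sum_j\binom{t_j}2, $$
where
$$ \chi_r:=\sum_{j<r}(j+1)(1-j)=1-\frac{(r-1)(r-2)(2r+3)}6 $$
is the Euler characteristic of $\cO/I_L^r$ for a line $L$. Now use
$\binom u2=e_2+\sum_j\binom{t_j}2$.

\subsection{Dimensions of the strata.}

We need three estimates in the plane. We write $\hom$ for $\dim\Hom$.

\begin{Lemma}\label{lem:plane}
Let $Z$ denote a subscheme of $\PP^2$ of finite length $\ell$.
\begin{enumerate}
\item The $Z$ supported on a given curve form a family of dimension $\leq\ell$.
 Those that also meet a given finite set form a family of dimension $\leq\ell-1$.
\item Let $\Sigma\subseteq M$, with $M$ and $M/\Sigma$ pure, and with $M$ locally
 generated by $k$ elements. Then $\hom(I_Z,\Sigma)\leq h^0(\Sigma)+k\ell$.
\item If $Z$ is a subscheme of a plane curve $T$ of degree $m$, then
 $\hom(I_{Z/T},\cO_T(1))$ is at most $\ell+\min(3,m+1)$, and is also at most
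 $\max(3,\ \ell+6-m)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The subschemes of length $k$ supported at a given point of a smooth surface
form a variety of dimension $k-1$ \cite{Br}. Moving the point along the curve
adds one parameter.

(2) If a map $I_Z\to\Sigma$ extends to a map $\cO\to M$, the extension lands in
$\Sigma$, by purity of $M/\Sigma$. So $\Hom(I_Z,\Sigma)/H^0(\Sigma)$ embeds in
$\Ext^1(\cO_Z,M)$. We have $\Hom(\cO_Z,M)=0$ by purity, and $\chi(\cO_Z,M)=0$
because $M$ has rank zero. With Serre duality this gives
$$ \dim\Ext^1(\cO_Z,M)=\dim\Ext^2(\cO_Z,M)=\hom(M,\cO_Z)\leq k\ell. $$

(3) Since $\omega_T=\cO_T(m-3)$, the number in question is
$$ h^1\big(I_{Z/T}(m-4)\big)=h^0(\cO_T(1))+\ell-h_Z(m-4), $$
where $h_Z$ is the Hilbert function of $Z$. Here $h^0(\cO_T(1))=\min(3,m+1)$.
Also $h_Z(m-4)\geq\min(\ell,m-3)$, because from degree $0$ on, $h_Z$ increases
strictly until it reaches $\ell$.
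\end{proof}

For $2\leq i\leq r$, let $\Sigma_i\subseteq M_{i-1}(d_i+i)$ be the subsheaf of
sections that are killed by $\cO(-T_i)$ and that, at each generic point of $T_i$,
are represented by an element of $\fm^{i+\lambda_i}$. The choice of
representative doesn't matter, since the stalk of $\cI_{i-1}$ there is spanned
over $V$ by $f_0,\ldots,f_{i-1}$, and these lie in $\fm^{i+\lambda_i}$. As
$M_{i-1}$ is pure, both conditions can be tested at generic points. So the
quotient by $\Sigma_i$ is pure. Put
$$ b_1:=\hom\big(I_{Z_1/T_1},\cO_{T_1}(1)\big),\qquad
 b_i:=\hom(I_{Z_i},\Sigma_i)\quad(2\leq i\leq r). $$
(The inclusion $J_0\subseteq J_1$ says that $Z_1$ is a subscheme of $T_1$.)

Now let $F\subseteq H_{d,g}$ be an irreducible subvariety, and apply lemma
\ref{lem:generic} to its geometric generic member. The centers $o$ that work
contain a dense open set, so we may pick one defined over $\CC$. By spreading out
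and generic flatness, we may replace $F$ by a dense open subset with the
following properties. The conclusions of lemma \ref{lem:generic} hold for every
member, with this one center. All the integers defined above are constant.
Finally, the $\cI_i$, $Y_i$, $Z_i$ and $C_\red$ define morphisms from $F$ to Quot
and Hilbert schemes.

Let $\tau$ be the dimension of the family of plane curves $T_1$ that occur. The
following count is in the spirit of Hartshorne and Schlesinger's description of
curves in a double plane \cite{HS}.

\begin{Proposition}\label{prop:count}
$\dim F\leq\tau+n+b_1+\cdots+b_r$.
\end{Proposition}

\begin{proof}
Away from the finite set $Z_r$ we have $J_r=\cO$, so there $\cI_r$ generates
$\cI$. Since $C$ has no embedded points, $\cI_r$ determines $C$. We count the
choices that go into $\cI_r$.

Choosing $T_1$ takes $\tau$ parameters. It leaves finitely many possibilities for
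all the $Y_i$, and so for $\cI_0=\cO(-Y_0)$.

Suppose $\cI_{i-1}$ has been chosen. Choosing $Z_i$, and with it $J_i$, takes at
most $\ell_i$ parameters by lemma \ref{lem:plane}(1). Then
$$ \cI_i/\cI_{i-1}\ \subseteq\ M_{i-1}\oplus\cO(-i)x^i $$
is the graph of a map $J_i(-i)\to M_{i-1}$. Its restriction to $J_{i-1}(-i)$ is
already determined, because $\cI_i$ contains $x\cI_{i-1}$. So two choices differ
by a map
$$ \theta:(J_i/J_{i-1})(-i)\longrightarrow M_{i-1}. $$
The image of $\theta$ is killed by $\cO(-T_i)$ away from finitely many points,
hence everywhere by purity. We claim that $\theta$ lies in a fixed vector space
of dimension $b_i$; this will finish the proof.

For $i=1$ the source is $I_{Z_1/T_1}(-d_1-1)$, and the annihilator of $\cO(-T_1)$
in $M_0=\cO_{Y_0}$ is $\cO_{T_1}(-d_1)$. This gives $b_1$.

For $i\geq2$, lemma \ref{lem:generic}(3) shows that $\cI_1$ determines each
$\fm$. So the two curves being compared have the same support and the same
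$\Sigma_i$. At a generic point of $T_i$, the image of $\theta$ is generated by
the difference of their two elements $f_i$, which lies in $\fm^{i+\lambda_i}$.
After twisting, then, $\theta$ is an element of $\Hom(I_{Z_i},\Sigma_i)$.
\end{proof}

For $j<i$, let $E_{ij}\leq T_i$ be the effective divisor that has multiplicity
$$ \min\big(\lambda_{i-1}-\lambda_i,\ (j+\lambda_j)-(i+\lambda_i)\big) $$
along each component of $T_i$. Since $E_{ij}\leq Y_j-Y_i-(i-j)(T_i)_\red$, we have
\begin{equation}\label{eq:E}
 \deg E_{ij}\leq\min(m_i,\ t_j-t_i).
\end{equation}

\begin{Lemma}\label{lem:sigma}
The sheaf $\Sigma_i$ has a filtration with quotients indexed by $j=0,\ldots,i-1$.
The $j$th quotient maps to
$$ \cO_{E_{ij}}\big(\deg E_{ij}-(t_j-t_i)\big) $$
with kernel of length at most $\ell_j$. Consequently
$$ b_i\leq i\ell_i+\sum_{j<i}\ell_j+\kappa_i,\qquad\text{where }
 \kappa_i:=\#\{j<i:\ 0<t_j-t_i\leq m_i\}. $$
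\end{Lemma}

\begin{proof}
Intersect $\Sigma_i$ with the $M_j$, and ignore the twist for the moment. The
$j$th quotient embeds in $(\cO/J_j)(-j)$, which maps onto $\cO_{Y_j}(-j)$ with
kernel of length $\ell_j$.

The image of our quotient in $\cO_{Y_j}(-j)$ is supported on $T_i$. At a generic
point of $T_i$ it is a submodule of $V/v^{\lambda_j}V$ killed by
$v^{\lambda_{i-1}-\lambda_i}$. Its elements are also divisible by
$v^{i+\lambda_i-j}$, since they are leading coefficients of degree $j$
polynomials in $\fm^{i+\lambda_i}$. So the image lies in the kernel of
$\cO_{Y_j}(-j)\to\cO_{Y_j-E_{ij}}(-j)$, which is
$\cO_{E_{ij}}(\deg E_{ij}-d_j-j)$. Twisting by $d_i+i$ gives the first statement.

By \eqref{eq:E}, the twist $\deg E_{ij}-(t_j-t_i)$ is never positive. So the
displayed sheaf has at most one independent section, and has none unless
$0<t_j-t_i=\deg E_{ij}\leq m_i$. Thus
$h^0(\Sigma_i)\leq\sum_{j<i}\ell_j+\kappa_i$. Now apply lemma \ref{lem:plane}(2),
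noting that $M_{i-1}$ is locally generated by $i$ elements.
\end{proof}

Add up these bounds, together with $b_1\leq\ell_1+\min(3,m_1+1)$ from lemma
\ref{lem:plane}(3). Each $\ell_j$ with $1\leq j\leq r$ appears $j+(r-j)=r$ times.
Writing $\kappa:=\kappa_2+\cdots+\kappa_r$, proposition \ref{prop:count} becomes
\begin{equation}\label{eq:main}
 \dim F\leq(r+1)n+\tau+\min(3,m_1+1)+\kappa.
\end{equation}

\subsection{Comparing the strata.}\label{ssec:compare}

Reduced curves are better handled separately. We use Zariski's bound \cite{Za}:
a family of integral plane curves of degree $m$ and geometric genus $\gamma$ has
dimension at most $3m+\gamma-1$. Adding over components, a family of reduced
plane curves of degree $m$ and total $\delta$-invariant $\delta$ has dimension at
most $m(m+3)/2-\delta$.

\begin{Lemma}\label{lem:reduced}
The supports $C_\red$ of the members of $F$ form a family of dimension at most
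$\binom{d+1}2+6$.
\end{Lemma}

\begin{proof}
Let $m=\deg C_\red$. Suppose first that the general $C_\red$ is planar. Since $C$
is not planar, $m\leq d-1$, and the dimension is at most
$m(m+3)/2+3\leq\binom{d+1}2+2$.

Otherwise, let $\widetilde T$ be the normalization of $T=\pi(C_\red)$. We may
assume that the $\delta$-invariant of $T$ is constant. The curve $C_\red$ is
determined by $T$ and the section $x\in H^0(\cO_{\widetilde T}(1))$. This space
has dimension at least $4$, as $C_\red$ is not planar. Since $T$ is Gorenstein,
$\cO_{\widetilde T}$ is the dual of the conductor ideal, which has colength
$\delta$. So lemma \ref{lem:plane}(3) gives
$h^0(\cO_{\widetilde T}(1))\leq\delta+6-m$. Adding Zariski's bound, we get at
most $\binom{m+1}2+6$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:bound}]
There are three cases.

\smallskip
{\em Case 1: $t_1>0$.} Let $s\geq2$ be the number of nonzero parts of $t$. Here
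$m_1\leq u-1$, so $\tau\leq\binom{u+1}2-1$. By \eqref{eq:n} and \eqref{eq:main},
\begin{equation}\label{eq:slack}
 \Phi_r-\dim F\ \geq\ (r+1)e_2-r(u-2)-\kappa+2.
\end{equation}
Each $\kappa_i$ is at most $s$, so the right side is positive whenever
$e_2\geq u+s-2$.

For $s=2$ this condition reads $t_0t_1\geq t_0+t_1$, which holds if $t_1\geq2$.
For $s\geq3$, the difference $e_2-(u+s-2)$ equals $(s-1)(s-4)/2$ when all parts
are $1$, and it goes up by at least $1$ whenever a part is increased by $1$. So
only the partitions $(u-1,1)$ and $(1,1,1)$ remain.

If $t=(u-1,1)$ with $u\geq3$, then $\kappa_2\leq2$, and $\kappa_i=1$ for $i\geq3$
because $m_i=1$. So $\kappa\leq r$, and the right side of \eqref{eq:slack} is at
least $u+1$. In all cases so far, $\dim F<\Phi_r\leq\Phi_r+\eps_r$.

If $t=(1,1)$ or $(1,1,1)$, then $u\leq r$, $m_1=1$, $\tau\leq2$,
$n=N_r-\binom u2\geq0$ and $\kappa=u(r+1-u)$. Thus \eqref{eq:main} says
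$\dim F\leq\Psi_r\leq\Phi_r+\eps_r$. Moreover $C$ is supported on a line $L$, with
$\lambda_0=r+1$. By lemma \ref{lem:generic}(1) and purity,
$I_L^{r+1}\subseteq I_C\subseteq I_L^r$. So $C\in A'_r$.

\smallskip
{\em Case 2: $t_1=0$ and $T_1$ is reduced.} For $i\geq2$ the $T_i$ are lines, so
every $T_i$ is reduced. Hence $\lambda_0=\rho$ along each component, and
$I=\fm^\rho$ by lemma \ref{lem:generic}(1). Only finitely many such curves of
degree $d$ have a given support. Lemma \ref{lem:reduced} then gives
$\dim F\leq\binom{d+1}2+6$, contrary to assumption.

\smallskip
{\em Case 3: $t_1=0$ and $T_1$ is not reduced.} Now $n=N_r$ and
$m:=m_1=u+1\geq2$. Write $T_1=2T'+T''$ with $\deg T'=k\geq1$. Such divisors depend
on
$$ \frac{k(k+3)}2+\frac{(m-2k)(m-2k+3)}2 $$
parameters. This is a strictly convex function of $k\in[1,m/2]$, whose value at
$1$ exceeds its value at $m/2$ by $(3m-4)(m-2)/8$. Therefore
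$$ \tau\leq\binom{u+1}2+1, $$
with equality only if $T_1=2\bar L+\bar P$ for a general line $\bar L$ and a
general curve $\bar P$ of degree $u-1$.

Let $\nu:=\max(0,N_r+2-u)$. By lemma \ref{lem:plane}(3), $b_1\leq3+\nu$, and
$b_1\leq2+\nu$ if $u=1$.

For $i\geq2$, $T_i$ is a line, and \eqref{eq:E} gives $E_{ij}=0$ for $j\geq1$. So
by lemma \ref{lem:sigma} and purity, either $\Sigma_i=0$, or else $E_{i0}=T_i$ and
$\Sigma_i$ is a line bundle on $T_i$ of degree at most $1-u+\sum_{j<i}\ell_j$. Any
map from $I_{Z_i}$ to such a bundle factors through $\cO_{T_i}(-Z_i\cap T_i)$,
which has degree at least $-\ell_i$. Hence $b_i\leq\nu$.

Proposition \ref{prop:count} now gives
\begin{equation}\label{eq:case3}
 \dim F\leq\binom{u+1}2+4+N_r+r\nu,
\end{equation}
and one less if $u=1$. If $N_r\leq u-2$, the right side is at most
$\binom{u+2}2+1\leq\binom{d+1}2+1$, contrary to assumption. So $N_r\geq u-1$,
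$\nu>0$, and the right side of \eqref{eq:case3} is $\Phi_r$. This proves
$\dim F\leq\Phi_r+\eps_r$.

Suppose equality holds, and let $C\in F$ be general. Every estimate used above is
then sharp, which tells us four things.
\begin{itemize}
\item From $\tau$: $T_1=2\bar L+\bar P$, with $\bar P$ smooth (or empty) and
 transverse to $\bar L$.
\item From $b_1$: $\ell_1=N_r$.
\item From $b_i$, $i\geq2$: $\Sigma_i\neq0$, so $E_{i0}\neq0$. Along the line
 $T_i$ we have $\lambda_1=\lambda_i+i-1$, so this means
 $\lambda_0-\lambda_1\geq2$. Thus $T_i=\bar L$, and $Y_1=(r-1)\bar L$.
\item From the choice of $Z_1$, by lemma \ref{lem:plane}(1): $Z_1$ misses
 $\bar L\cap\bar P$.
\end{itemize}
Let $L$ and $P$ be the components of $C_\red$ over $\bar L$ and $\bar P$. They
project isomorphically, so $x$ is a linear form on each. That is, $L$ is a line
and $P$ is a plane curve.

We check that $L\cup P$ is planar. Let $q\in\bar L\cap\bar P$, and let $v$ be an
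equation of $\bar L$ near $q$. As $q\notin Z_1$, the sheaf $\cI_1$ has a section
near $q$ with leading term $v^{r-1}x$. By lemma \ref{lem:generic}(3), it equals
$v^{r-1}(x-c)$, where $x-c$ vanishes on $L$. The function $c$ has no pole along
$\bar L$, so it is regular at $q$. Since $v$ doesn't vanish identically on $P$,
the factor $x-c$ vanishes on $P$ too. So $L$ and $P$ meet over $q$. Altogether
they meet in $\deg P$ distinct points, and therefore lie in a common plane.

Finally, $C$ is generically reduced along $P$, while along $L$ its ideal has
colength one in $\fm^r$. So $C$ contains the curve $B$ defined by
$I_L^r\cap I_P$, and the pure sheaf $I_B/I_C$ is a line bundle on $L$. Thus
$C\in A_r$.
\end{proof}

\subsection{The largest families, and some examples.}\label{ssec:fam}

\begin{proof}[Proof of theorem \ref{thm:fam}]
Choose new coordinates so that $L=\{x=y=0\}$ and $P=\{x=h=0\}$, where $h$ has
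degree $p\geq0$. The ideal
$$ (x^r,\ x^{r-1}y,\ \ldots,\ xy^{r-1},\ y^rh) $$
is generated by the maximal minors of a bidiagonal $r\times(r+1)$ matrix, with
$x,\ldots,x$ on one diagonal and $y,\ldots,y,yh$ on the other. By Hilbert--Burch
it defines a curve. This curve agrees with $B$ generically, so it is $B$. All
entries of the matrix vanish on $L$, so
$$ I_B/I_LI_B\cong\cO_L(-r)^{\oplus r}\oplus\cO_L(-r-p). $$
Also $I_L^r/I_B\cong\cO_P(-r)$, so $\chi(\cO_B)=\chi_r-(r-1)p-\binom p2$.

Let $Q$ be a quotient bundle of $I_B/I_LI_B$, of rank $s$ and with
$\deg Q(r)=e$. The kernel of $I_B\to Q$ defines a curve $C$, since $\cO_C$ is an
extension of $\cO_B$ by $Q$. Comparing Hilbert polynomials, $C$ lies in $H_{d,g}$
exactly when
$$ u=p+s,\qquad N_r=e+\binom u2-\binom p2. $$
We can recover $L$ from $C$ as its only nonreduced component, and then recover $P$
and $Q$. So it remains to count these data. The pairs $(L,P)$ form an irreducible
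family, of dimension $5+p(p+3)/2$ if $p\geq1$, and $4$ if $p=0$.

For $A_r$ we have $s=1$, $p=u-1$ and $e=N_r-u+1\geq0$. The quotients form a
nonempty open subset of a projective space of dimension $(r+1)e+r+p$. The total
is $\Phi_r$ if $u\geq2$, and $\Phi_r-1$ if $u=1$.

For $A'_r$ we have $p=0$, $s=u$ and $e=N_r-\binom u2\geq0$. The quotients are the
degree $e$ maps from $L$ to the Grassmannian of rank $u$ quotients of
$\CC^{r+1}$. These form an irreducible variety of dimension $(r+1)e+u(r+1-u)$
\cite{St}, so the total is $\Psi_r$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:dim}]
Let $D$ be the stated maximum. Since $d\geq3$ and $a\geq2$,
$$ D\geq\Phi_1\geq\binom{d+1}2+7. $$
By theorem \ref{thm:bound}, no component has dimension more than $D$, and any
component of dimension $D$ is the closure of one of the families in theorem
\ref{thm:fam}. Conversely, the closure of any such family of dimension $D$ must
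be a component. We need only see that there is one.

Take $r$ with $\Phi_r+\eps_r=D$. Suppose $\eps_r\leq0$. If $N_r\leq u-2$, then
$$ \Phi_r=\binom{u+1}2+4+N_r+r(N_r+2-u)\leq\binom{u+2}2+1<D, $$
which is impossible. So $N_r\geq u-1$, and $A_r$ has dimension $D$.

Suppose instead $\eps_r>0$. Then $u\in\{2,3\}$, $r\geq7$ and $D=\Psi_r$. If
$N_r<\binom u2$, then $\Psi_r\leq2r<d<D$, which is again impossible. So
$N_r\geq\binom u2$, and $A'_r$ has dimension $D$.
\end{proof}

Here are the terms $\Phi_r+\eps_r$ in some low degrees.
$$ \begin{array}{c|ccc}
 d& r=1& r=2& r=3\\ \hline
 3& 9-2g\\
 4& 15-2g& 9-3g\\
 5& 24-2g& 16-3g\\
 6& 36-2g& 26-3g\\
 7& 51-2g& 40-3g& 27-4g\\
 10& 114-2g& 106-3g& 76-4g
\end{array} $$
The two entries for $d=4$ agree with the dimensions of the extremal curves and of
the thick $4$-lines given in \cite{NS}. In genus $0$, the extremal component is
first beaten at $d=13$, where it has dimension $204$ and $A_2$ has dimension
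$208$. The smooth rational curves of that degree depend on $52$ parameters.

\section{Conjectures}

The families of theorem \ref{thm:fam} exist in every characteristic. Our upper
bound does not carry over as it stands, since lemma \ref{lem:generic}(1) fails
for the ideal $(\xi^p,v^p)$ in characteristic $p$. We expect such ideals to be too
rigid to matter.

\begin{Conjecture}
The formula in theorem \ref{thm:dim} holds over every algebraically closed field.
\end{Conjecture}

The slope $R+1$ in part (3) of the corollary is the largest number of generators
of a monomial ideal of colength $d-1$ in two variables. This suggests what should
happen in higher-dimensional spaces.

\begin{Conjecture}
Fix $d\geq2$ and $k\geq3$, and let $\mu$ be the largest number of minimal
generators of a monomial ideal of colength $d-1$ in $k-1$ variables. As
$g\to-\infty$, the Hilbert scheme of locally Cohen--Macaulay curves of degree $d$
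and genus $g$ in $\PP^k$ has dimension $\mu|g|+O(1)$.
\end{Conjecture}

The lower bound is easy. Such an ideal defines a multiple structure $B$ on a line
$L$, and the line bundle quotients of $I_B/I_LI_B$ give a family of this
dimension.

\end{document}
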